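\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{H_{\ell+1}^k}

\title{Tur\'an numbers of an expanded clique and a matching of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ell\ge k\ge3$. Let $M_{s+1}^k$ be the $k$-uniform matching with $s+1$ edges, $\HH$ the expansion of $K_{\ell+1}$, and $\cK_{\ell+1}^k$ Mubayi's family of weak expansions. Liu, Guo and Wang determined $\ex_k(n,\cK_{\ell+1}^k\cup\{M_{s+1}^k\})$ and $\ex_k(n,\{\HH,M_{s+1}^k\})$ for $s<\frac{n}{8(k-1)^{k-2}(\ell-1)^3}$ and for $s$ very close to $n/k$. For large $n$, we determine both numbers exactly for \emph{all} $s$ when $\ell=k$ or $\ell\ge\ell_0(k)$, and for all $s\le n/(8k)$ when $\ell$ is arbitrary. (For $\HH$, as in earlier work, $s$ must exceed a constant.) The answer extends the formula of Alon and Frankl for graphs. We show that this formula is false for $\ell=k+1$. Finally, for all $k$ and $\ell$ and all linear $s$, we express both numbers asymptotically by an optimization problem on $2\ell$ weighted points.
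\end{abstract}

\section{Introduction}

A \emph{$k$-uniform hypergraph}, or \emph{$k$-graph}, is a family $H$ of $k$-subsets, called \emph{edges}, of a finite set $V=V(H)$. Thus $|H|$ is the number of edges. The largest number of pairwise disjoint edges in $H$ is denoted by $\nu(H)$, and $M_{s+1}^k$ is the $k$-graph formed by $s+1$ disjoint edges. The \emph{Tur\'an number} $\ex_k(n,\mathcal F)$ is the largest size of an $n$-vertex $k$-graph containing no member of the family $\mathcal F$.

A partition is \emph{balanced} if the sizes of its parts differ by at most one. A set is \emph{legal} for a partition if it has at most one vertex in each part. Let $T_i(n,r)$ consist of the legal $i$-sets for a balanced partition of $n$ vertices into $r$ parts, and put $t_i(n,r)=|T_i(n,r)|$. In particular $t_0(n,r)=1$, and $t_i(n,r)=0$ for $i>r$. Alon and Frankl found a common generalization of Tur\'an's theorem and the Erd\H{o}s--Gallai theorem on matchings.

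\begin{theorem}[Alon and Frankl~\cite{AF}]\label{thm:AF}
If $\ell\ge2$ and $n\ge2s+1$, then
\[
\ex_2(n,\{K_{\ell+1},M_{s+1}^2\})=\max\{t_2(2s+1,\ell),\ t_2(s,\ell-1)+s(n-s)\}.
\]
\end{theorem}

Both ingredients have hypergraph versions. Erd\H{o}s~\cite{Erdos65} conjectured that
\[
\ex_k(n,M_{s+1}^k)=\max\left\{\binom{ks+k-1}{k},\ \binom nk-\binom{n-s}k\right\}
\qquad\text{for } n\ge k(s+1).
\]
Frankl~\cite{Frankl13} proved this for $n\ge(2k-1)s+k$. For $s$ large in terms of $k$, Cao, Liu and Zhang~\cite{CLZ} recently proved it for $n\ge(k+1)s$, and Chi, Sun and Wang~\cite{CSW} proved it for all $n$.

Let $\cK_{\ell+1}^k$ consist of the $k$-graphs with at most $\binom{\ell+1}2$ edges that cover all pairs of some $(\ell+1)$-set. The \emph{expansion} $\HH\in\cK_{\ell+1}^k$ arises from $K_{\ell+1}$ by adding $k-2$ private vertices to each edge.

\begin{theorem}[Mubayi~\cite{Mubayi}, Pikhurko~\cite{Pikhurko}]\label{thm:MP}
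Let $\ell\ge k\ge3$. Then $\ex_k(n,\cK_{\ell+1}^k)=t_k(n,\ell)$, and $\ex_k(n,\HH)=t_k(n,\ell)$ for all sufficiently large $n$.
\end{theorem}

We study the two hypergraph analogues of Theorem~\ref{thm:AF}. With $k$ and $\ell$ understood, write
\[
\ex_{\cK}(n,s)=\ex_k(n,\cK_{\ell+1}^k\cup\{M_{s+1}^k\}),\qquad
\ex_H(n,s)=\ex_k(n,\{\HH,M_{s+1}^k\}).
\]
Clearly $\ex_{\cK}(n,s)\le\ex_H(n,s)$. We assume $s\le n/k-1$, since otherwise the matching condition is void. Hypergraph problems of this kind were considered by Gerbner, Tompkins and Zhou~\cite{GTZ}. For fixed $s$ and large $n$, Yang, Zeng and Zhang~\cite{YZZ} determined $\ex_{\cK}(n,s)$, and Zhao, Wang and Zhou~\cite{ZWZ} determined $\ex_H(n,s)$ when $s\ge s_0(k,\ell)$. The best previous result covers two short intervals of values of $s/n$.

\begin{theorem}[Liu, Guo and Wang~\cite{LGW}]\label{thm:LGW}
Let $\ell\ge k\ge3$ and $c_0=\frac1{8(k-1)^{k-2}(\ell-1)^3}$. There are $\beta>0$ and $s_0$ such that the following hold for all sufficiently large $n$.
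\begin{enumerate}[label=(\roman*)]
\item If $1\le s<c_0n$, then $\ex_{\cK}(n,s)=s\,t_{k-1}(n-s,\ell-1)$. If also $s\ge s_0$, then $\ex_H(n,s)$ has the same value.
\item If $(1/k-\beta)n<s\le n/k-1$, then $\ex_H(n,s)$ equals $t_k(ks+k-1,\ell)$ for $\ell>k$ and $s\,t_{k-1}(n-s,k-1)$ for $\ell=k$.
\end{enumerate}
\end{theorem}

To go further we need more constructions. Let $1\le j\le\ell-k+1$ and let $U$ be a set of $s$ among $n$ vertices. Take a balanced partition of $U$ into $j$ parts and a balanced partition of the other vertices into $\ell-j$ parts. Let $F_j=F_j(n,\ell,s,k)$ consist of all legal $k$-sets that meet $U$. It is $\cK_{\ell+1}^k$-free and $\nu(F_j)\le s$. Put
\[
f(n,s)=\max_{1\le j\le\ell-k+1}|F_j|=\max_{1\le j\le\ell-k+1}\ \sum_{i=1}^k t_i(s,j)\,t_{k-i}(n-s,\ell-j).
\]
The $k$-graph $F_1$ is extremal in Theorem~\ref{thm:LGW}(i), and $F_2$ was suggested in~\cite{LGW} as a candidate for larger $s$. The natural extension of Theorem~\ref{thm:AF} is the formula
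\begin{equation}\label{eq:main}
\ex_{\cK}(n,s)=\max\{t_k(ks+k-1,\ell),\ f(n,s)\},
\end{equation}
whose right-hand side is always a lower bound. Our main result proves it in the whole range of $s$, for each $k$ and all but finitely many $\ell$.

\begin{theorem}\label{thm:whole}
For every $k\ge3$ there is $\ell_0=\ell_0(k)$ with the following property. Let $\ell=k$ or $\ell\ge\ell_0$, and let $n$ be sufficiently large in terms of $k$ and $\ell$. Then \eqref{eq:main} holds for all $1\le s\le n/k-1$. If also $s\ge s_0(k,\ell)$, then $\ex_H(n,s)$ has the same value.
\end{theorem}

For arbitrary $\ell$ we obtain a range that does not depend on $\ell$ and has the best possible order in $k$.

\begin{theorem}\label{thm:linear}
Let $\ell\ge k\ge3$, let $n$ be sufficiently large in terms of $k$ and $\ell$, and let $1\le s\le n/(8k)$. Then $\ex_{\cK}(n,s)=f(n,s)$. If also $s\ge s_0(k,\ell)$, then $\ex_H(n,s)=f(n,s)$.
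\end{theorem}

For $\ell>k$, it was computed in~\cite{LGW} that $F_2$ overtakes $F_1$ at $s=(c_{\ell,k}+o(1))n$, where
\[
\frac{c_{\ell,k}}{1-c_{\ell,k}}=\frac4{k-1}\left(\Bigl(\frac{\ell-2}{\ell-1}\Bigr)^{k-2}-\frac{\ell-k}{\ell-2}\right).
\]
For $\ell\ge4k$, this is exactly where the formula of Theorem~\ref{thm:LGW}(i) stops being true.

\begin{corollary}\label{cor:threshold}
Let $\ell>k\ge3$ and $\eta>0$. For large $n$, Theorem~\ref{thm:LGW}(i) remains true for all $1\le s\le\min\{1/(8k),\,c_{\ell,k}-\eta\}\,n$. If $\ell\ge4k$, then $c_{\ell,k}\le1/(8k)$.
\end{corollary}

Some restriction on $\ell$ in Theorem~\ref{thm:whole} is necessary. This has no counterpart for graphs.

\begin{theorem}\label{thm:false}
Let $k\ge3$, $\ell=k+1$ and $s=\lfloor kn/(k^2+1)\rfloor$. Then $\ex_{\cK}(n,s)$ exceeds the right-hand side of \eqref{eq:main} by $\Omega(n^k)$.
\end{theorem}

For the remaining parameters we give an asymptotic answer. Let $Q=[\ell]\times[2]$. For $y,w\in[0,1]^Q$, let $\Lambda(y,w)$ be the sum of $\prod_{v\in e}y_v$ over all $k$-sets $e\subseteq Q$ whose elements have distinct first coordinates and satisfy $\sum_{v\in e}w_v\ge1$. Define
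\[
\pi_{k,\ell}(x)=\max\Bigl\{\Lambda(y,w):\ \sum_vy_v=1,\ \sum_vy_vw_v\le x\Bigr\}.
\]
The maximum exists because $\Lambda$ is upper semicontinuous.

\begin{theorem}\label{thm:asymptotic}
Let $\ell\ge k\ge3$ and $s/n\to x\in(0,1/k)$. Then $\ex_{\cK}(n,s)$ and $\ex_H(n,s)$ are both equal to $(\pi_{k,\ell}(x)+o(1))n^k$.
\end{theorem}

We pass from matchings to fractional covers, then to stability, and then to an exact result. This scheme comes from work on the conjecture of Erd\H{o}s~\cite{AFHRRS,FLMW,CLZ,CSW}. Lemmas~\ref{lem:localcover} and~\ref{lem:localclique} are analogues of the local steps in~\cite{CLZ,CSW}. The stability theorem of~\cite{CSW} is used only for the case $\ell\ge\ell_0$ of Theorem~\ref{thm:whole}.

Section~2 lists the tools that we need. Theorem~\ref{thm:linear} and Corollary~\ref{cor:threshold} are proved in Section~3, Theorem~\ref{thm:whole} in Section~4, and Theorems~\ref{thm:false} and~\ref{thm:asymptotic} in Section~5. Section~6 describes what remains open, and the Appendix proves two numerical lemmas.

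\section{Preliminaries}

We write $d_H(v)$ for the number of edges containing $v$, and $d_H(u,v)$ for the number containing both $u$ and $v$. The \emph{link} of $v$ is $\{e\setminus\{v\}:v\in e\in H\}$. The $k$-graph $H-S$ consists of the edges avoiding $S$. Two $k$-graphs on the same $n$ vertices are \emph{$\eps$-close} if they differ in at most $\eps n^k$ edges. Asymptotic notation refers to a sequence with $n\to\infty$ and $k,\ell$ fixed, and we pass to subsequences freely.

For a graph $G$, let $\cC(G)$ be the $k$-graph of its $k$-cliques, and let $\cC(G,U)$ consist of those that meet $U$. By Zykov's theorem~\cite{Zykov}, a $K_{r+1}$-free graph on $m$ vertices has at most $t_i(m,r)\le\binom ri(m/r)^i$ cliques of order $i$. Put
\[
D_1=\binom{\ell-1}{k-1}(\ell-1)^{1-k},\qquad D_2=\binom{\ell-2}{k-2}(\ell-2)^{2-k}.
\]
If $G$ is $K_{\ell+1}$-free on $n$ vertices, then every pair lies in at most $D_2n^{k-2}$ members of $\cC(G)$. Also
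\begin{equation}\label{eq:D}
D_2=(k-1)\Bigl(1+\frac1{\ell-2}\Bigr)^{k-2}D_1<\mathrm e(k-1)D_1 .
\end{equation}
Zykov's theorem also shows that $|F_j|$ does not increase if its two partitions are replaced by unbalanced ones.

\begin{observation}\label{obs:konig}
If $G$ is $K_{\ell+1}$-free and its complement is bipartite, then $V(G)$ can be partitioned into at most $\ell$ independent sets of size at most two.
\end{observation}

\begin{proof}
Take a maximum matching $M$ of the complement. By K\H{o}nig's theorem, $G$ has a clique of order $|V(G)|-|M|$. Use the edges of $M$ and the unmatched vertices.
\end{proof}

As in~\cite{Pikhurko,LGW}, call a pair \emph{dense} in an $n$-vertex $k$-graph $H$ if $d_H(u,v)>k\binom{\ell+1}2n^{k-3}$. The dense pairs form the \emph{dense graph} of $H$.

\begin{lemma}\label{lem:dense}
Let $H$ be $\HH$-free with dense graph $G$. Then $G$ is $K_{\ell+1}$-free and $|H\setminus\cC(G)|=O(n^{k-1})$. Moreover, if $u,v$ are distinct vertices of an edge $e\in H$, then $G$ has no $K_{\ell-1}$ in $(N_G(u)\cap N_G(v))\setminus e$.
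\end{lemma}

\begin{proof}
A dense pair lies in an edge that avoids any $k\binom{\ell+1}2$ other prescribed vertices. So either forbidden clique would extend greedily to a copy of $\HH$, starting from $e$ in the second case. Each non-dense pair lies in $O(n^{k-3})$ edges.
\end{proof}

We quote three results. For a function $w$ on the vertices, put $w(S)=\sum_{v\in S}w(v)$.

\begin{lemma}[Cao, Liu and Zhang~{\cite[Lemma 3.2]{CLZ}}]\label{lem:CLZ}
Fix $k\ge2$, $\xi<1/k$ and $\rho>0$, and let $n$ be sufficiently large. If $H$ is an $n$-vertex $k$-graph with $\nu(H)\le s\le\xi n$, then there is $w:V\to[0,1]$ such that $w(V)\le s+\rho n$ and $w(e)\ge1$ for all but at most $\rho n^k$ edges $e$.
\end{lemma}

\begin{theorem}[Chi, Sun and Wang~{\cite[Section 1.2 and Proposition 9.1]{CSW}}]\label{thm:CSW}
For $k\ge3$ and $c,\eps>0$ there is $\eta>0$ such that the following holds for large $n$ and $cn\le s\le n/k-1$. Let $H$ be an $n$-vertex $k$-graph with $\nu(H)\le s$ and
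\[
|H|\ge\max\left\{\binom{ks+k-1}k,\ \binom nk-\binom{n-s}k\right\}-\eta n^k .
\]
Then $H$ is $\eps$-close to the family of all $k$-sets meeting some $s$-set, or to the family of all $k$-subsets of some $(ks+k-1)$-set.
\end{theorem}

\begin{theorem}[Daykin and H\"aggkvist~\cite{DH}]\label{thm:DH}
If $k$ divides $m$, then every $m$-vertex $k$-graph with minimum degree at least $(1-1/k)\binom{m-1}{k-1}$ has a perfect matching.
\end{theorem}

\section{Proof of Theorem~\ref{thm:linear} and Corollary~\ref{cor:threshold}}

Let $\sigma_i$ be the $i$th elementary symmetric polynomial. For $c,q\in\mathbb R_{\ge0}^\ell$ put
\[
P(c,q)=\sigma_k(c+q)-\sigma_k(q),\qquad
\lambda_i=\frac{\partial P}{\partial c_i},\qquad\alpha_i=\frac{\partial P}{\partial q_i}.
\]
If the $i$th part of a partition has $c_in$ vertices in $U$ and $q_in$ vertices outside $U$, then $P(c,q)n^k$ counts the legal $k$-sets meeting $U$. Define the continuous function
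\[
\phi(x)=\max\Bigl\{P(c,q):\ \sum_ic_i=x,\ \sum_iq_i=1-x\Bigr\}.
\]
Putting $U$ in a single part gives $\phi(x)\ge D_1x(1-x)^{k-1}$.

Call $x\in(0,1/k)$ \emph{admissible} if $\ell=k$, or $x\le1/(8k)$, or $\ell\ge\ell_1$, where $\ell_1=\ell_1(k)$ is a sufficiently large constant. A positive number below an admissible number is admissible.

\begin{lemma}\label{lem:pure}
Let $x$ be admissible and let $(c,q)$ attain $\phi(x)$. After permuting the indices, there is $j$ with $1\le j\le\ell-k+1$ such that
\[
(c_i,q_i)=\Bigl(\frac xj,0\Bigr)\ \text{ for } i\le j,\qquad
(c_i,q_i)=\Bigl(0,\frac{1-x}{\ell-j}\Bigr)\ \text{ for } i>j .
\]
Moreover, $\lambda_1>\lambda_\ell$ and $\alpha_\ell>\alpha_1$ at this point.
\end{lemma}

\begin{lemma}\label{lem:growth}
\begin{enumerate}[label=(\roman*)]
\item If $0\le x'\le x\le1/k$, then $\phi(x)-\phi(x')\ge D_1(1-kx)(1-x)^{k-2}(x-x')$.
\item If $1\le s\le n/k$, then $f(n,s+1)-f(n,s)\ge(1-ks/n)\lfloor n/k\rfloor^{k-1}-n^{k-2}$.
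\end{enumerate}
\end{lemma}

Both lemmas are proved in the Appendix. By Lemma~\ref{lem:pure}, $f(n,s)=(\phi(x)+o(1))n^k$ whenever $s/n$ tends to an admissible $x$.

\subsection{Hypergraphs whose edges meet a fixed set}

Let $K$ be a complete $\ell$-partite graph whose parts have size $\Omega(n)$, and let $G$ be a graph missing $o(n^2)$ edges of $K$. For some $\xi=o(1)$, all but $\xi n$ vertices lie in at most $\xi n$ of the missing edges. We call these vertices \emph{typical}. Choosing typical vertices greedily from the other parts gives the following.

\begin{observation}\label{obs:typical}
Any two typical vertices of the same part have, in their common neighbourhood in $G$, a copy of $K_{\ell-1}$ that avoids any $k$ prescribed vertices.
\end{observation}

The next proof adapts the symmetrization of Zykov~\cite{Zykov} and Erd\H{o}s~\cite{Erdos70}. We keep track of the loss, as F\"uredi~\cite{Furedi} did for Tur\'an's theorem.

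\begin{lemma}\label{lem:sym}
Let $G$ be a $K_{\ell+1}$-free graph on $n$ vertices and let $|U|=s$.
\begin{enumerate}[label=(\roman*)]
\item $|\cC(G,U)|\le\phi(s/n)n^k$.
\item Suppose that $s/n\to x$, where $x$ is admissible, and that $|\cC(G,U)|\ge(\phi(x)-o(1))n^k$. Then, along a subsequence, there are $j$ as in Lemma~\ref{lem:pure} and a copy of $F_j$ with parts $V_1,\dots,V_\ell$ and $U=V_1\cup\dots\cup V_j$ such that $G$ differs in $o(n^2)$ pairs from the complete $\ell$-partite graph $K$ with these parts.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Call $U$ and $V\setminus U$ the \emph{sides}. We construct graphs $G=G_0,\dots,G_N$ and a partition of $V$ into \emph{classes} $A_1,\dots,A_N$. In step $i$, choose a side with vertices that are not yet in a class. Among these vertices let $v$ have maximum degree in $\cC(G_{i-1},U)$, and let $A_i$ consist of $v$ and its non-neighbours among them. Form $G_i$ by giving every vertex of $A_i$ the neighbourhood of $v$. Then $G_i$ is $K_{\ell+1}$-free, and the choice of $v$ gives
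\begin{equation}\label{eq:loss}
|\cC(G_i,U)|\ge|\cC(G_{i-1},U)|+m_i,
\end{equation}
where $m_i$ counts the members of $\cC(G_{i-1},U)$ with at least two vertices in $A_i$.

In all later graphs, the vertices of $A_i$ have equal neighbourhoods and are joined to all later classes of their side. Hence $N\le2\ell$, and $G_N$ is a blow-up of a graph with bipartite complement. By Observation~\ref{obs:konig}, $G_N$ has a proper $\ell$-colouring in which each colour is used on at most one class from each side. This proves (i).

(ii) By (i) and \eqref{eq:loss}, we have $|\cC(G_i,U)|=(\phi(x)+o(1))n^k$ and $m_i=o(n^k)$ for all $i$. The proportions of the colours of $G_N$ on the two sides converge to a maximizer of $P$. By Lemma~\ref{lem:pure}, moving $o(n)$ vertices turns the colour classes into the parts $V_1,\dots,V_\ell$ of a copy of $F_j$. Each $A_i$ either has size $o(n)$ or differs from one part in $o(n)$ vertices.

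Suppose that for some $i$,
\begin{equation}\label{eq:inside}
|\cC(G_i,U)\setminus F_j|=o(n^k).
\end{equation}
Comparing sizes, we get $|F_j\setminus\cC(G_i,U)|=o(n^k)$. Since $\ell\ge k\ge3$, each edge of $K$ lies in $\Omega(n^{k-2})$ edges of $F_j$. So $G_i$ misses $o(n^2)$ edges of $K$. By Observation~\ref{obs:typical}, no two typical vertices of a part are adjacent in $G_i$. Thus \eqref{eq:inside} implies that $G_i$ and $K$ differ in $o(n^2)$ pairs.

Now \eqref{eq:inside} holds for $i=N$. Suppose that it holds for some $i\ge1$. The graphs $G_{i-1}$ and $G_i$ agree outside $A_i$. So all but $o(n^2)$ of the edges of $G_{i-1}$ inside the parts lie within $A_i$. As $m_i=o(n^k)$, we obtain \eqref{eq:inside} for $i-1$. The case $i=0$ gives the result.
\end{proof}

\begin{lemma}\label{lem:exactcover}
Let $s/n\to x$, where $x$ is admissible. If $H$ is $\HH$-free and all its edges meet an $s$-set $U$, then $|H|\le f(n,s)$ for large $n$.
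\end{lemma}

\begin{proof}
We may assume that $H$ is a largest such $k$-graph. Let $G$ be its dense graph. By Lemmas~\ref{lem:dense} and~\ref{lem:sym}, $G$ differs from $K$ in $o(n^2)$ pairs, and $H$ differs from $F_j$ in $o(n^k)$ edges. By Lemma~\ref{lem:dense} and Observation~\ref{obs:typical},
\begin{equation}\label{eq:notwo}
\text{no edge of $H$ contains two typical vertices of the same part.}
\end{equation}
All estimates below are uniform in $v\in V$. We first show that
\begin{equation}\label{eq:mindeg}
d_H(v)\ge(\lambda_1-o(1))n^{k-1}\ \text{ for }v\in U,\qquad
d_H(v)\ge(\alpha_\ell-o(1))n^{k-1}\ \text{ for }v\notin U.
\end{equation}
We use a replacement argument from~\cite{LGW}. Choose a set $S$ of $|V(\HH)|$ vertices other than $v$, each lying in only $o(n^{k-1})$ edges of $F_j\setminus H$. Take $S\subseteq V_1$ if $v\in U$, and $S\subseteq V_\ell$ otherwise. Replace the link of $v$ by the family of sets that avoid $v$ and lie in the link of every vertex of $S$ in $H\cap F_j$. All edges still meet $U$. A new copy of $\HH$ would contain $v$ and miss some $z\in S$, and exchanging $v$ for $z$ would give a copy in $H$. So the maximality of $H$ gives \eqref{eq:mindeg}.

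Fix $v$. There is a part $V_h$ containing at most $(\ell+1)\xi n$ neighbours of $v$ in $G$, since otherwise $v$ and a greedy choice of typical neighbours form a $K_{\ell+1}$. Let $\cL$ be the family of legal $(k-1)$-sets that avoid $V_h$ and, if $v\notin U$, meet $U$. Then $|\cL|/n^{k-1}$ tends to $\lambda_h$ if $v\in U$, and to $\alpha_h$ otherwise. Only $O(n^{k-2})$ edges at $v$ contain a non-dense pair through $v$. Together with \eqref{eq:notwo}, this shows that all but $o(n^{k-1})$ members of the link of $v$ belong to $\cL$.

By \eqref{eq:mindeg} and the strict inequalities in Lemma~\ref{lem:pure}, we have $h\le j$ if and only if $v\in U$. Moreover, the link of $v$ contains all but $o(n^{k-1})$ members of $\cL$. Every vertex outside $V_h$ lies in $\Omega(n^{k-2})$ members of $\cL$. Hence $v$ is adjacent in $G$ to all but $o(n)$ vertices outside $V_h$.

Move each vertex $v$ to its part $V_h$. Typical vertices stay where they are, so only $o(n)$ vertices move. For the new partition and a larger $\xi=o(1)$, every vertex is typical. As in \eqref{eq:notwo}, every edge of $H$ is now legal. Since $U$ is still the union of $j$ parts, $|H|\le|F_j|\le f(n,s)$.
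\end{proof}

\subsection{Hypergraphs with bounded matching number}

\begin{lemma}\label{lem:almostcover}
Let $s/n\to x$, where either $0<x\le1/(8k)$, or $\ell=k$ and $0<x<1/k$. Let $H$ be $\HH$-free with $\nu(H)\le s$ and $|H|\ge(\phi(x)-o(1))n^k$. Then some $s$-set meets all but $o(n^k)$ edges of $H$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:dense} and~\ref{lem:CLZ}, after deleting $o(n^k)$ edges we may assume the following. We have $H\subseteq\cC(G)$ for a $K_{\ell+1}$-free graph $G$, and there is $w:V\to[0,1]$ with $w(V)\le(x+o(1))n$ and $w(e)\ge1$ for all $e\in H$.

First let $\ell=k$. Let $v$ have the maximum degree $\Delta$ in $\cC(G)$, and let $A=V\setminus N_G(v)$ have size $an$. Since $N_G(v)$ contains no $K_k$, the set $A$ meets every edge, and $\Delta\le D_1(1-a)^{k-1}n^{k-1}$. Now $|H|\le|A|\Delta$ and $|H|\le\sum_uw(u)d_H(u)\le w(V)\Delta$. Therefore
\[
D_1x(1-x)^{k-1}\le\phi(x)\le D_1\min\{a,x\}(1-a)^{k-1}+o(1).
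\]
The function $\min\{a,x\}(1-a)^{k-1}$ has its unique maximum on $[0,1]$ at $a=x$. So $a\to x$, and we obtain the required set by changing $o(n)$ vertices of $A$.

Now let $x\le1/(8k)$. List the weights as $w_1\ge\dots\ge w_n$. Let $m$ be the largest integer in $[1,s]$ with $w_m\ge(1+m/s)/2$, and put $m=0$ if there is none. Let $T$ consist of the first $m$ vertices. We may assume that $m/s\to1-\theta$. The total weight $bn$ outside $T$ satisfies
\[
b\le x-(1-\theta)(1-\theta/2)x+o(1)=\theta(3-\theta)x/2+o(1).
\]
If $\theta=0$, then $|H-T|\le bn^k=o(n^k)$ and we are done. So suppose that $\theta>0$. By the choice of $m$, all weights outside $T$ are at most $1-\theta/2+o(1)$.

Split $V\setminus T$ into the set $X$ of vertices of weight greater than $1/2$ and the remaining set $Y$. Write $w(X)=b_1n$, $w(Y)=b_2n$ and $\tau=\theta(2-\theta)\le1$. Recall that each pair lies in at most $D_2n^{k-2}$ edges. The edges of $H-T$ are of three kinds.
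\begin{itemize}
\item Since $|X|\le2b_1n$, at most $2b_1^2D_2n^k$ edges have two or more vertices in $X$.
\item An edge $e\subseteq Y$ satisfies $\sum_{u\in e}w(u)w(e\setminus\{u\})\ge1/2$. So there are at most $2b_2^2D_2n^k$ such edges.
\item If $e\cap X=\{u\}$, then $w(e\cap Y)\ge1-w(u)$. So $u$ lies in at most $b_2D_2n^{k-1}/(1-w(u))$ such edges. As $w(u)(1-w(u))\ge\tau/4-o(1)$, there are at most $(4b_1b_2D_2/\tau+o(1))n^k$ edges of this kind.
\end{itemize}
We have $2b_1^2+2b_2^2+4b_1b_2/\tau=2b^2+4b_1b_2(1/\tau-1)\le b^2(1+1/\tau)$. Hence, with $z=1-\theta$,
\[
\frac{|H-T|}{n^k}\le\theta x^2D_2\,\frac{(2+z)^2(2-z^2)}{4(1+z)}+o(1)\le2\theta x^2D_2+o(1),
\]
because $(2+z)^2(2-z^2)=8+8z-2z^2-4z^3-z^4$. Lemma~\ref{lem:sym}(i) bounds the number of edges meeting $T$, and we get $\phi(x)\le\phi((1-\theta)x)+2\theta x^2D_2$. On the other hand, Lemma~\ref{lem:growth}(i) and \eqref{eq:D} give
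\[
\phi(x)-\phi((1-\theta)x)\ge\Bigl(\frac78\Bigr)^2\theta xD_1>\frac{\mathrm e}4\,\theta xD_1>2\theta x^2D_2,
\]
a contradiction.
\end{proof}

In the next lemma it is important that $\eps$ does not depend on $\ell$.

\begin{lemma}\label{lem:localcover}
For $k\ge3$, $r\ge k-1$ and $\gamma>0$ there is $\eps=\eps(k,r,\gamma)>0$ with the following property. Let $\ell\ge k$ and $s/n\to x\in[\gamma,1/k-\gamma]$, where $x$ is admissible. Let $H$ be $\HH$-free with $\nu(H)\le s$. Let $U$ be an $s$-set, and let $T$ be a copy of $T_{k-1}(n-s,r)$ on $V\setminus U$. Suppose that $|H-U|\le\eps n^k$ and that $H$ misses at most $\eps n^k$ of the sets $\{u\}\cup A$ with $u\in U$ and $A\in T$. Then $|H|\le f(n,s)$ for large $n$.
\end{lemma}

\begin{proof}
Let $U_1$ be the set of $u\in U$ whose link misses at most $\sqrt\eps n^{k-1}$ edges of $T$. Then $|U\setminus U_1|\le\sqrt\eps n$, and $H_1=H-U_1$ has at most $2\sqrt\eps n^k$ edges.

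We claim that $\nu(H_1)\le s-|U_1|$. Otherwise let $M$ be a matching in $H_1$ with $s+1-|U_1|\le\sqrt\eps n+1$ edges. We treat the vertices $u\in U_1$ in turn. Each time we add an edge made of $u$ and one uncovered vertex from each of the $k-1$ parts of $T$ with the most uncovered vertices. Throughout, the numbers of uncovered vertices in the parts differ by at most $k|M|+1$, and their sum is at least $n-ks-k|M|\ge2\gamma n-k|M|$. For small $\eps$, every part therefore has at least $\gamma n/r$ uncovered vertices. Since $(\gamma/r)^{k-1}>\sqrt\eps$, the required edge always exists. We obtain $s+1$ disjoint edges, which proves the claim.

Put $\delta=\gamma k^{-k}$. Let $U_2$ be the set of vertices of degree greater than $\delta n^{k-1}$ in $H_1$, so that $|U_2|\le2k\sqrt\eps n/\delta$. Let $U_0=U_1\cup U_2$. A maximum matching of $H-U_0$ has at most $\sqrt\eps n$ edges. It can be extended greedily in $H_1$ by one edge for each vertex of $U_2$, because at each step fewer than $\delta n$ vertices must be avoided. By the claim,
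\[
0\le\nu(H-U_0)\le t:=s-|U_0|\le\sqrt\eps n\le s/2 .
\]
Every edge of $H-U_0$ meets a maximum matching of $H-U_0$, so $|H-U_0|\le kt\delta n^{k-1}$. Along a subsequence, $(s-t)/n$ tends to an admissible number. Applying Lemma~\ref{lem:exactcover} to the edges that meet $U_0$, and then Lemma~\ref{lem:growth}(ii), we get
\[
|H|\le f(n,s-t)+t\gamma k^{1-k}n^{k-1}\le f(n,s).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:upper}
Let $s/n\to x$, where either $0<x\le1/(8k)$, or $\ell=k$ and $0<x<1/k$. Then $\ex_H(n,s)\le f(n,s)$ for large $n$.
\end{lemma}

\begin{proof}
Suppose that $H$ is $\HH$-free with $\nu(H)\le s$ and $|H|>f(n,s)$. Lemma~\ref{lem:almostcover} gives an $s$-set $U$ with $|H-U|=o(n^k)$. By Lemmas~\ref{lem:dense} and~\ref{lem:sym}(ii), $H$ differs in $o(n^k)$ edges from a copy of some $F_j$ with this set $U$. Lemma~\ref{lem:localcover} with $r=\ell-j\ge k-1$ and $\gamma=\min\{x,1/k-x\}$ now gives a contradiction.
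\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
The $k$-graphs $F_j$ give the lower bound. If the upper bound fails for infinitely many $n$, then by Theorem~\ref{thm:LGW}(i) the counterexamples have $s\ge c_0n$. Along a subsequence $s/n\to x\in[c_0,1/(8k)]$, contrary to Lemma~\ref{lem:upper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
By Theorems~\ref{thm:LGW}(i) and~\ref{thm:linear}, it suffices to show that $|F_1|>|F_j|$ for $j\ge2$ when $s/n\to x$, where $0<x\le1/(8k)$ and $x<c_{\ell,k}$. The function
\[
g(r)=\binom r{k-1}r^{1-k}=\frac1{(k-1)!}\prod_{i=1}^{k-2}\Bigl(1-\frac ir\Bigr)
\]
is increasing and log-concave for $r\ge k-1$. So $g(\ell-j)\le\rho^{j-1}D_1$, where $\rho=g(\ell-2)/D_1<1$. The definition of $c_{\ell,k}$ can be written as $c_{\ell,k}/(1-c_{\ell,k})=4(1-\rho)D_1/D_2$. Hence
\[
\frac{|F_1|-|F_2|}{n^k}\to x(1-x)^{k-2}\Bigl((1-\rho)(1-x)D_1-\frac{xD_2}4\Bigr)>0 .
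\]
Let $j\ge3$. Count separately the edges of $F_j$ with one vertex in $U$ and those with more. Since $(1-x)^{k-1}\ge7/8$, we get
\[
\frac{|F_1|-|F_j|}{xn^k}\ge\frac78(1-\rho^{j-1})D_1-\frac{j-1}{2j}\,xD_2-o(1).
\]
Here $xD_2<\mathrm eD_1/8$ by \eqref{eq:D}, and $xD_2<4(1-\rho)D_1$. If $\rho\le4/5$, the right-hand side is positive because $7/40>\mathrm e/16$. If $\rho>4/5$, it is positive because $\frac78(1+\rho)>\frac43$ (for $j=3$) and $\frac78(1+\rho+\rho^2)>2$ (for $j\ge4$).

Finally, the inequality $(1-u)^{k-1}\le1-(k-1)u+\binom{k-1}2u^2$ with $u=1/(\ell-1)$ gives $c_{\ell,k}\le\frac{2(k-2)}{(\ell-1)(\ell-2)}$. This is at most $1/(8k)$ for $\ell\ge4k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:whole}}

We need a counterpart of Lemma~\ref{lem:localcover} for hypergraphs that are close to a clique.

\begin{lemma}\label{lem:localclique}
For every $k\ge3$ there are $\eps>0$ and $\ell_2$ such that the following holds for $\ell\ge\ell_2$ and large $n$. Let $k(s+1)\le n$ and $(ks/n)^{k-1}\ge0.6$. Let $H$ be $\HH$-free with $\nu(H)\le s$. If $H$ is $\eps$-close to the family of all $k$-subsets of a $(ks+k-1)$-set $W$, then $|H|\le t_k(ks+k-1,\ell)$.
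\end{lemma}

\begin{proof}
Let $W_1$ consist of the vertices of $W$ that lie in at most $\sqrt\eps n^{k-1}$ non-edges inside $W$. Put $t_1=|W\setminus W_1|\le k\sqrt\eps n$ and $X=V\setminus W_1$. At most $2k\sqrt\eps n^k$ edges meet $X$.

\medskip\noindent{\bf Claim.} No matching of $H$ covers more than $t_1$ vertices of $X$.
\medskip

Otherwise there is such a matching $M$ with at most $t_1+1$ edges. By Theorem~\ref{thm:DH}, the set $W_1\setminus V(M)$ contains a matching covering all but at most $k-1$ of its vertices. Since $|W_1\cup V(M)|\ge ks+k$, the two matchings together have more than $s$ edges. This proves the Claim.

Put $\delta=1/(2\cdot k!)$ and $N=n^{k-1}/(k-1)!$. Let $Y$ be the set of vertices $v$ that lie in more than $\delta n^{k-1}$ edges $e$ with $(e\setminus\{v\})\cap X\ne\emptyset$. Let $Z$ be the set of vertices of $X\setminus Y$ of degree greater than $\delta n^{k-1}$. Then $|Y\cup Z|\le2k^2\sqrt\eps n/\delta$. Put $W_0=W_1\cup Z$ and $t=t_1-|Z|$, so that $|W_0|=ks+k-1-t$. For small $\eps$ we have $\binom{|W_0|-1}{k-1}\ge0.55N$.

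Let $H^*$ consist of the edges that avoid $Y$ and are not contained in $W_0$. By the definitions of $Y$ and $Z$, all degrees in $H^*$ are at most $\delta n^{k-1}$. Let $M$ be a maximum matching of $H^*$. Then $|H^*|\le|M|N/2$. Each edge of $M$ meets $X\setminus(Y\cup Z)$, so $|M|\le t_1$ by the Claim.

Extend $M$ greedily by one edge for each uncovered vertex $v\in Y\cup Z$, avoiding the other vertices of $Y\cup Z$. For $v\in Y$, choose an edge that contains a vertex of $X$ other than $v$. This is possible because fewer than $\delta n$ vertices must be avoided at each step. The resulting matching covers at least $|M|+|Y|+|Y\cap X|+|Z|$ vertices of $X$. By the Claim,
\[
t\ge|M|+|Y\cap W_1|+2|Y\cap X| .
\]
A vertex of $Y\cap X$ lies in at most $N$ edges. A vertex of $Y\cap W_1$ lies in at most $N-\binom{|W_0|-1}{k-1}\le N/2$ edges that are not contained in $W_0$. So at most $tN/2$ edges are not contained in $W_0$, and Theorem~\ref{thm:MP} gives $|H|\le t_k(|W_0|,\ell)+tN/2$. Finally, if $|W_0|\le m<n$ and $\ell_2$ is large in terms of $k$, then
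\[
t_k(m+1,\ell)-t_k(m,\ell)\ge\binom m{k-1}-\frac{2n^{k-1}}\ell\ge\frac N2 .
\]
Hence $|H|\le t_k(|W_0|+t,\ell)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:whole}]
Only the upper bound needs proof. Let $\ell=k$. By Theorem~\ref{thm:LGW}, a sequence of counterexamples would satisfy $c_0n\le s\le(1/k-\beta)n$, contrary to Lemma~\ref{lem:upper}.

For large $\ell$ we choose constants depending only on $k$. Put
\[
\gamma=\min\Bigl\{\frac1{8k},\ \frac{1-(3/4)^{1/k}}k\Bigr\}.
\]
Let $\eps\le1/(1000\cdot k!)$ be small enough for Lemma~\ref{lem:localclique} and for Lemma~\ref{lem:localcover} with $r=k-1$. Let $\eta\le\eps$ be given by Theorem~\ref{thm:CSW} with $c=1/(8k)$. Take $\ell_0\ge\max\{\ell_1,\ell_2,2k,2/\eta\}$.

Fix $\ell\ge\ell_0$ and consider a sequence of counterexamples $H$. They are $\HH$-free, and by Theorem~\ref{thm:linear} we may assume that $s/n\to x\in[1/(8k),1/k]$. The $k$-graph $T_k(ks+k-1,\ell)$ misses at most $2n^k/\ell$ of the $k$-subsets of its vertex set. Likewise $F_{\lfloor\ell/2\rfloor}$ misses at most $2n^k/\ell$ of the $k$-sets meeting $U$. Since $H$ is larger than both, Theorem~\ref{thm:CSW} applies.

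Suppose that $H$ is $\eps$-close to the family of all $k$-sets meeting an $s$-set. Comparing sizes gives
\[
(kx)^k\le1-(1-x)^k+k!(\eps+\eta)\le\frac{19}{27}+0.002<\frac34 .
\]
So $\gamma\le x\le1/k-\gamma$, and $x$ is admissible. Lemma~\ref{lem:localcover}, with any balanced partition of the remaining vertices into $k-1$ parts, gives $|H|\le f(n,s)$.

Otherwise $H$ is $\eps$-close to the family of all $k$-subsets of a $(ks+k-1)$-set. Then
\[
(kx)^k\ge1-(1-x)^k-0.002\ge(1-1/\mathrm e)kx-0.002 .
\]
As $kx\ge1/8$, we get $(kx)^{k-1}>0.6$. Lemma~\ref{lem:localclique} gives $|H|\le t_k(ks+k-1,\ell)$. In both cases we have a contradiction.
\end{proof}

\section{Proof of Theorems~\ref{thm:false} and~\ref{thm:asymptotic}}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
Take a set $S$ of $(k-1)(s+1)-1$ vertices with a balanced partition into $k$ parts, and let the remaining vertices form one more part. Let $H$ consist of all legal $k$-sets. Then $H$ is $\cK_{k+2}^k$-free. Every edge has at least $k-1$ vertices in $S$, so $\nu(H)\le s$.

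Note that $n=(k+1/k+o(1))s$. After division by $k(1-1/k)^{k-1}s^k$, the numbers $|H|$, $|F_1|$ and $t_k(ks+k-1,k+1)$ tend respectively to
\[
a_k=1+\frac1k+\frac{k-1}{k^2},\qquad
b_k=\Bigl(1+\frac1{k(k-1)}\Bigr)^{k-1},\qquad
\Bigl(1+\frac1{k^2-1}\Bigr)^{k-1}.
\]
The third limit is less than $b_k$, and $b_k<\mathrm e^{1/k}<1+\frac1{k-1}<a_k$.

It remains to consider $F_2$. Put $m=(n-s)/(k-1)\ge s$. Then
\[
|F_2|\le sm^{k-1}+\frac{s^2}4(k-1)m^{k-2}\le(\rho_k+o(1))|F_1|,
\qquad\text{where }\rho_k=\frac{k+3}{4k}\Bigl(\frac k{k-1}\Bigr)^{k-1}.
\]
We have $\rho_5,\rho_6<0.98$, and $\rho_k<10\mathrm e/28<1$ for $k\ge7$. Also $\rho_3b_3=\frac{49}{32}<\frac{14}9=a_3$ and $\rho_4b_4<\frac{28}{27}\cdot\frac43<\frac{23}{16}=a_4$. Thus $\rho_kb_k<a_k$ for all $k\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
For the lower bound, let $(y,w)$ attain $\pi_{k,\ell}(x)$ and put $n'=\min\{n,s/x\}=(1-o(1))n$. Replace each $v\in Q$ by $\lfloor y_vn'\rfloor$ vertices of weight $w_v$, and group these into $\ell$ parts by the first coordinate of $v$. Take all legal $k$-sets of weight at least one, and add isolated vertices to reach order $n$. The total weight is at most $s$, so the matching number is at most $s$. This $k$-graph is $\cK_{\ell+1}^k$-free and has $(\pi_{k,\ell}(x)-o(1))n^k$ edges.

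For the upper bound, let $H$ be $\HH$-free with $\nu(H)\le s$. As in Lemma~\ref{lem:almostcover}, we may assume that $H\subseteq\cC(G)$, where $G$ is $K_{\ell+1}$-free, and that $w(e)\ge1$ for all $e\in H$, where $w(V)=x'n$ and $x'\le x+o(1)$. We use a minimal support argument in the style of Motzkin and Straus~\cite{MS}, but with two linear constraints. Maximize
\[
R(y)=\sum_{e\in H}\prod_{v\in e}y_v
\qquad\text{subject to}\qquad y\ge0,\quad\sum_vy_v=1,\quad\sum_vy_vw(v)=x' .
\]
The uniform vector shows that the maximum is at least $|H|/n^k$. Choose a maximizer $y$ whose support $S$ is smallest. Order $S$ by increasing weight, breaking ties arbitrarily.

Suppose that some $v\in S$ has an earlier non-neighbour $u\in S$ and a later non-neighbour $z\in S$ in $G$. Since $w(u)\le w(v)\le w(z)$, there is $\mu\in[0,1]$ with $w(v)=\mu w(u)+(1-\mu)w(z)$. Replace $(y_u,y_v,y_z)$ by $(y_u+\mu t,\,y_v-t,\,y_z+(1-\mu)t)$. Both linear constraints are preserved. No edge contains $v$ together with $u$ or $z$. So $R$ becomes a polynomial of degree at most two in $t$, and the coefficient of $t^2$ is $\mu(1-\mu)\,\partial^2R/\partial y_u\partial y_z\ge0$. By convexity, an endpoint of the feasible interval of $t$ is a maximizer with smaller support, a contradiction.

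Thus each vertex of $S$ has all its non-neighbours in $S$ on one side of it. It follows that the complement of $G[S]$ is bipartite. By Observation~\ref{obs:konig}, we can identify $S$ with a subset of $Q$ so that adjacent vertices have distinct first coordinates. Hence $|H|/n^k\le R(y)\le\pi_{k,\ell}(x')$. The function $\pi_{k,\ell}$ is nondecreasing and, by compactness, upper semicontinuous. So $\pi_{k,\ell}(x')\le\pi_{k,\ell}(x)+o(1)$.
\end{proof}

\section{Concluding remarks}

We have not found the exact value in all cases. For large $n$, the range left open is $k<\ell<\ell_0(k)$ with $n/(8k)<s\le(1/k-\beta)n$, where we have only Theorem~\ref{thm:asymptotic}. Our $\ell_0(k)$ is not explicit, because Theorem~\ref{thm:CSW} is proved by compactness.

All constructions in this paper are multipartite versions of the families studied by Frankl~\cite{Frankl87}: every edge has at least $i$ vertices in a fixed set of $i(s+1)-1$ vertices. The $k$-graphs $F_j$ have $i=1$, the Tur\'an $k$-graph has $i=k$, and the example in Theorem~\ref{thm:false} has $i=k-1$. We do not know whether anything else is ever needed.

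\begin{problem}
Is $\pi_{k,\ell}(x)$ always attained by a pair $(y,w)$ such that $w\in\{0,1/i\}^Q$ for some $i\in[k]$?
\end{problem}

\appendix
\section{Proofs of Lemma~\ref{lem:pure} and Lemma~\ref{lem:growth}}

\begin{proof}[Proof of Lemma~\ref{lem:pure}]
Put $p=c+q$. A superscript on a vector means that the indicated coordinates are deleted. Thus $\lambda_i=\sigma_{k-1}(p^i)$ and $\alpha_i=\lambda_i-\sigma_{k-1}(q^i)$. For $i\ne h$ put $B_{ih}=\sigma_{k-2}(p^{ih})$, $C_{ih}=\sigma_{k-2}(q^{ih})$ and $A_{ih}=B_{ih}-C_{ih}\ge0$. Then
\begin{equation}\label{eq:diff}
\lambda_i-\lambda_h=(p_h-p_i)B_{ih},\qquad
\alpha_i-\alpha_h=(p_h-p_i)B_{ih}-(q_h-q_i)C_{ih}.
\end{equation}
Let $\lambda=\max_i\lambda_i$, $\alpha=\max_i\alpha_i$, $I=\{i:\lambda_i=\lambda\}$ and $J=\{i:\alpha_i=\alpha\}$. By optimality, $c$ is supported on $I$ and $q$ is supported on $J$. Every monomial of $P$ has at least one factor from $c$ and at most $k-1$ factors from $q$. So $x\lambda\ge P$ and $(1-x)\alpha\le(k-1)P$, which gives
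\begin{equation}\label{eq:ratio}
\frac\alpha\lambda\le\frac{(k-1)x}{1-x}<1 .
\end{equation}

Since $P>0$, all $B_{ih}$ are positive. By \eqref{eq:diff}, $I$ is the set of indices at which $p_i$ takes its least value $b$. As $c\ne0$, we have $b>0$. Call $i$ \emph{inner} if $q_i=0$, \emph{outer} if $c_i=0$, and \emph{mixed} otherwise. If $i$ and $h$ are outer, then $A_{ih}>0$. So by \eqref{eq:diff}, all outer indices have the same value $p_i=a\ge b$. For $m\in I$, \eqref{eq:ratio} gives $\sigma_{k-1}(q^m)=\lambda-\alpha_m>0$. Hence
\begin{equation}\label{eq:many}
\text{for each $m\in I$, at least $k-1$ indices $i\ne m$ have $q_i>0$.}
\end{equation}
All assertions of the lemma now follow if $I\cap J=\emptyset$.

Suppose that $m\in I\cap J$. If some $i\ne m$ is mixed, then $i\in I\cap J$, and $C_{mi}>0$ by \eqref{eq:many}. So \eqref{eq:diff} gives $q_m=q_i\in(0,b)$. Replacing $(q_m,q_i)$ by $(q_m-t,q_i+t)$ with $p$ fixed increases $P$ by $t^2C_{mi}$, which is impossible. So the indices other than $m$ are $j$ inner ones and $r$ outer ones. We have $r\ge k-1$ by \eqref{eq:many}. Also $j\ge1$, since otherwise $\alpha_m=0<\alpha$. Thus $\ell=j+r+1>k$, which settles the case $\ell=k$.

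Now add $jt/(j+1)$ to $c_m$ and subtract $t/(j+1)$ from each of the $j$ inner coordinates of $c$. Subtract $t$ from $q_m$ and add $t/r$ to each of the $r$ outer coordinates of $q$. This is feasible for small $t>0$ if $q_m>0$, and for small $t<0$ if $c_m>0$. The change in $P$ has no linear term, since $m\in I\cap J$. Its quadratic term is $Et^2/2$, where
\[
E=\frac j{j+1}B-2A+\frac{r-1}rA' .
\]
Here $B=B_{mi}$ for an inner $i$, while $A=A_{mh}$ and $A'=A_{hh'}$ for outer $h,h'$. It remains to show that $E>0$.

Let $x\le1/(8k)$. Since $a\ge b$, we have $(k-1)\lambda=\sum_{i\ne m}p_iB_{mi}\le B$. Also
\[
(k-1)\alpha=\sum_{i\ne m}(p_iB_{mi}-q_iC_{mi})\ge raA,
\]
and $ra=1-x-q_m\ge1-2x$ because $q_m\le b\le x$. By \eqref{eq:ratio},
\[
\frac AB\le\frac{(k-1)x}{(1-x)(1-2x)}\le\frac17 .
\]
Hence $E\ge B/2-2A>0$.

Finally let $x>1/(8k)$ and $\ell\to\infty$, with $k$ fixed. Draw $k$ independent points from a space with $\ell$ parts of masses $p_i$, where a portion $c_i$ of the $i$th part is marked. Then $k!P$ is the probability that the points lie in distinct parts and at least one is marked. Equal parts give $k!\phi(x)\ge1-(1-x)^k-\binom k2/\ell$. With probability $a^2x$, the first two points lie in a given outer part and the third is marked. So $k!P\le1-(1-x)^k-a^2x$. Thus $b\le a\to0$ uniformly in $x$, and consequently $j,r\to\infty$. It follows that $(k-2)!B=1+o(1)$, and that both $(k-2)!A$ and $(k-2)!A'$ equal $1-(1-x)^{k-2}+o(1)$. Therefore $(k-2)!E=(1-x)^{k-2}+o(1)>0$ once $\ell\ge\ell_1(k)$.
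\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
(i) Put $h(z)=z(1-z)^{k-1}$. By continuity we may assume that $x'>0$. In a maximizer for $x'$, multiply $c$ by $x/x'$ and $q$ by $(1-x)/(1-x')$. Each monomial of $P$ is multiplied by at least $h(x)/h(x')$. Hence $\phi(x')\le\phi(x)h(x')/h(x)$, and so
\[
\phi(x)-\phi(x')\ge\frac{\phi(x)}{h(x)}\bigl(h(x)-h(x')\bigr)\ge D_1\bigl(h(x)-h(x')\bigr).
\]
The derivative $h'(z)=(1-kz)(1-z)^{k-2}$ is decreasing on $[0,1/k]$, and (i) follows.

(ii) Let $F=F_j$ have $f(n,s)$ edges. Some $u\in U$ has degree at least $|F|/s$, and some $v\notin U$ has degree at most $(k-1)|F|/(n-s)$. Delete $v$, and add a new vertex to $U$ in the part of $u$. The number of legal $k$-sets meeting $U$ increases by at least
\[
\frac{|F|}s-\frac{(k-1)|F|}{n-s}-n^{k-2}\ge\Bigl(1-\frac{ks}n\Bigr)\frac{|F|}s-n^{k-2},
\]
and the new number is at most $f(n,s+1)$. Finally, $|F|/s\ge t_{k-1}(n-s,\ell-1)\ge\lfloor n/k\rfloor^{k-1}$.
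\end{proof}

\end{document}
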